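\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openquestion}{Open Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\EM}{\textsc{Interval Scheduling on Eligible Machines}}
\newcommand{\UM}{\textsc{Interval Scheduling on Unrelated Machines}}
\newcommand{\UEM}{\textsc{Unweighted Interval Scheduling on Eligible Machines}}
\newcommand{\UUM}{\textsc{Unweighted Interval Scheduling on Unrelated Machines}}
\newcommand{\NNCCM}{\textsc{Accepting NNCCM}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\prev}{\mathrm{prev}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\title{XNLP-Completeness and Nearly Tight Lower Bounds\\ for Unweighted Interval Scheduling}
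\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parameterized complexity of \EM\ for the number $m$ of machines. Each of $n$ jobs has a fixed time interval, a weight, and a set of machines that may process it, and the task is to schedule jobs of maximum total weight. Hermelin, Itzhaki, Molter, and Shabtay [IPEC 2022] proved that the problem is W[1]-hard. Their reduction needs weights and uses quadratically many machines.

We show that the problem is XNLP-complete, and hence W[$t$]-hard for every $t$, already for unit weights. This holds even if all jobs have the same processing time and at most two eligible machines. It follows that \UUM\ is XNLP-complete, which answers a question of Hermelin et al. On unrelated machines it is even XNLP-complete to decide whether all jobs can be scheduled.

We also address the gap they left between the exponents $\sqrt m$ and $m$. For every fixed $m\ge4$, an $O(n^{m-3-\varepsilon})$-time algorithm for the unweighted problem would refute the Primal Pathwidth SETH, whereas exponent $m$ is achievable. Without any hypothesis, we show that the best exponent per machine converges to the best exponent for satisfiability parameterized by pathwidth.
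\end{abstract}

\section{Introduction}

In interval scheduling, the timing of a job is not up to the scheduler. It only decides which jobs to accept and where to run them. The model arises in just-in-time production, where a job is of value only if it ends exactly at its deadline. In the basic version there are $n$ weighted jobs, each with a fixed time interval, and $m$ identical machines. Jobs on the same machine must have disjoint intervals, and the total weight of the accepted jobs is to be maximized. This version is solvable in polynomial time~\cite{AS87}.

We study two classical generalizations. In \EM, each job may be processed only on a given subset of the machines. In \UM, the processing time of a job depends on the machine, but its deadline does not. Arkin and Silverberg~\cite{AS87} and Sung and Vlach~\cite{SV05}, respectively, solved these problems in $O(mn^{m+1})$ time. Mnich and van Bevern~\cite[Open Problem~8]{MvB18} asked whether the first is fixed-parameter tractable in $m$. Hermelin, Itzhaki, Molter, and Shabtay~\cite{HIMS22} showed that both are strongly W[1]-hard. Their journal paper~\cite{HIMS24} adds NP-hardness for bounded processing times and an FPT-algorithm for eligible machines parameterized by $m$ plus the largest processing time. To our knowledge, these are the strongest previous results for the parameter $m$.

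The reduction in~\cite{HIMS22} relies on several scales of weights, and the parameterized complexity for unit weights was left open there. It also gives no information above the first level of the W-hierarchy. Our first result settles both points. The class XNLP~\cite{EST15,BGNS21} is defined in Section~\ref{sec:setting}; XNLP-hard problems are W[$t$]-hard for all $t$.

\begin{theorem}\label{thm:xnlp}
\UEM\ is XNLP-complete when parameterized by the number $m$ of machines. Hardness holds even if all jobs have the same processing time, every job has at most two eligible machines, and all numbers are written in unary.
\end{theorem}

The common processing time cannot be bounded by a function of $m$ unless the W-hierarchy collapses to FPT, because of the algorithm in~\cite{HIMS24}. Theorem~\ref{thm:xnlp} extends to all variants considered in~\cite{HIMS22} and so answers Open Question~2 of that paper. (Open Question~1 asks for the classical complexity of the unweighted problem on eligible machines. Its NP-hardness already follows from that of list coloring on interval graphs~\cite{BHT92}.)

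\begin{corollary}\label{cor:all}
\EM\ and \UM\ are XNLP-complete when parameterized by $m$, both for unit weights and for weights written in unary.
\end{corollary}

Our second result concerns the exponent of the running time. Hermelin et al.~\cite{HIMS22} excluded $f(m)(n+m)^{o(\sqrt m)}$ time under the Exponential Time Hypothesis (ETH) and pointed out the gap to the known algorithms. Refutations of ETH have recently been announced; see~\cite{SH26,AfterETH} for accounts. We therefore state our bound as an unconditional relation between two exponents.

Let $\lambda(m)$ be the infimum of all $c$ such that \UEM\ with $m$ machines can be solved in $O(n^c)$ time. Let $\gamma$ be the infimum of all $c\ge 0$ such that satisfiability of a CNF formula $\phi$, given with a path decomposition of width $\pw$ of its primal graph, can be decided in $2^{c\cdot\pw}|\phi|^{O(1)}$ time. Dynamic programming gives $\gamma\le1$. The \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis~\cite{Lam25} is equivalent to $\gamma=1$. We know of no refutation of it. The announced algorithms are subexponential in the number of variables, which can be far larger than the width.

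\begin{theorem}\label{thm:exponent}
For every $m\ge4$ we have $\gamma\cdot(m-3)\le\lambda(m)\le m$. Moreover, $\lim_{m\to\infty}\lambda(m)/m=\gamma$. The same holds for \UUM.
\end{theorem}

Under pw-SETH, the optimal exponent therefore lies between $m-3$ and $m$, with or without weights. For unit weights, pw-SETH fails if and only if there is a $\delta>0$ such that $O(n^{(1-\delta)m})$ time suffices for all large $m$. The weaker assumption $\gamma>0$ already excludes $f(m)\,n^{o(m)}$ time.

Finally, we consider the question whether \emph{all} jobs can be scheduled. On eligible machines this is fixed-parameter tractable: in a yes-instance at most $m$ jobs overlap at any time, so a sweep has to remember at most $m!$ assignments. On unrelated machines, the reduction of Hermelin et al.~\cite{HIMS22} shows NP-hardness with an unbounded number of machines. We strengthen this as follows.

\begin{theorem}\label{thm:alljobs}
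Deciding whether all jobs of an instance of \UM\ can be scheduled is XNLP-complete when parameterized by $m$. If it can be done in $O(n^c)$ time for some fixed $m\ge8$, then $c\ge\gamma\cdot(m-7)$.
\end{theorem}

Our proofs build on several earlier ideas. Theorem~\ref{thm:xnlp} starts from the counter machines of Bodlaender, Groenland, Nederlof, and Swennenhuis~\cite{BGNS21}. Representing their counters by offsets that can only grow is an established approach; see, for example, Bodlaender and Mallem~\cite{BM26}. Theorem~\ref{thm:exponent} follows the two-way scheme that Lampis~\cite{Lam25} applied to other XNLP-complete problems: pack the variables of a bag into few large objects, and conversely encode the dynamic program as a formula. We detect errors with a complementary counter, a standard device for lossy counter machines (see, e.g.,~\cite{Sch10}). The dummy jobs in Lemma~\ref{lem:dummy} are taken from~\cite{HIMS22}. What is new are the interval gadgets that realize these ideas without weights. The main one updates a number conditionally, using two helper machines and a number of jobs linear in the range of that number.

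Section~\ref{sec:setting} contains the definitions and the simple upper bounds. Theorem~\ref{thm:xnlp} and Corollary~\ref{cor:all} are proved in Section~\ref{sec:xnlp}, Theorem~\ref{thm:exponent} in Section~\ref{sec:exponent}, and Theorem~\ref{thm:alljobs} in Section~\ref{sec:alljobs}. Section~\ref{sec:conclusion} lists open questions.

\section{Problem Setting}\label{sec:setting}

All our problems are special cases of the following one. There are $n$ jobs and $m$ machines. Job $j$ has a deadline $d_j$, a weight $w_j$, a set $M_j$ of eligible machines, and a processing time $p_{i,j}$ on each machine $i$. All numbers are positive integers. On machine $i$, job $j$ occupies the interval $(d_j-p_{i,j},d_j]\subseteq(0,\infty)$. Two jobs \emph{conflict} on a machine if their intervals on it intersect. A \emph{feasible schedule} assigns some of the jobs to one eligible machine each, so that no two jobs on the same machine conflict. Given $W$, we ask for a feasible schedule of total weight at least $W$.

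In \EM, $p_{i,j}$ does not depend on $i$. In \UM, every machine is eligible for every job. The \textsc{Unweighted} variants have $w_j=1$ for all $j$. When we state running times in terms of $n$, each number occupies one memory word.

The class XNLP consists of the parameterized problems that a nondeterministic algorithm solves in $f(k)|I|^{O(1)}$ time and $f(k)\log|I|$ space simultaneously. Here $I$ is the input, $k$ is the parameter, and $f$ is computable. Hardness refers to parameterized reductions computable in $O(f(k)+\log|I|)$ space~\cite{BGNS21}.

Number the jobs $1,\dots,n$ by non-decreasing deadline. Let $\prev_i(j)$ be the largest $j'$ with $d_{j'}\le d_j-p_{i,j}$, or $0$ if there is none. A job $j'<j$ does not conflict with $j$ on machine $i$ if and only if $j'\le\prev_i(j)$. The following is a small variation on the dynamic programs of~\cite{AS87,SV05}.

\begin{observation}\label{obs:upper}
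The general problem can be solved in $O(m^2(n+1)^m+mn\log n)$ time. If the weights are written in unary, it is in XNLP when parameterized by $m$.
\end{observation}

\begin{proof}
For $\ell\in\{0,\dots,n\}^m$, let $F(\ell)$ be the best weight achievable if each machine $i$ may use only the jobs $1,\dots,\ell_i$. Then $F(0,\dots,0)=0$. Otherwise let $j=\max_i\ell_i$, and obtain $\ell^-$ from $\ell$ by lowering every entry $j$ to $j-1$. If $j$ is rejected, the best weight is $F(\ell^-)$. If $j$ runs on a machine $i\in M_j$ with $\ell_i=j$, the best weight is $w_j+F(\ell')$, where $\ell'$ is $\ell^-$ with its $i$th entry set to $\prev_i(j)$. Hence each value takes $O(m^2)$ time.

A nondeterministic algorithm visits the jobs in order and guesses whether and where each is processed. It stores only the last job of each machine and the weight collected so far. This takes polynomial time and $O(m\log|I|)$ space.
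\end{proof}

Eligibility constraints can be expressed by processing times without introducing weights.

\begin{lemma}\label{lem:dummy}
An instance of the general problem with unit weights can be transformed in logarithmic space into an instance of \UUM\ with the same machines and $m$ additional jobs, whose optimum is larger by exactly $m$.
\end{lemma}

\begin{proof}
Shift all intervals one unit to the right. For $i\notin M_j$, set $p_{i,j}=d_j$ and make $i$ eligible. Add $m$ dummy jobs with interval $(0,1]$ on all machines. Any old schedule can be extended by one dummy job per machine. Conversely, dummy jobs and jobs on a formerly ineligible machine all occupy $(0,1]$. Each machine thus has at most one of them, and deleting them leaves a feasible old schedule.
\end{proof}

\section{XNLP-Hardness of \UEM}\label{sec:xnlp}

We reduce from \NNCCM\ (non-decreasing checking counter machines). An instance consists of $k$ counters with values in $\{0,\dots,N-1\}$ and a sequence of $r$ \emph{checks}, numbered $0,\dots,r-1$. Each check is a tuple $(i,a,i',a')$ of two counters and two values. All numbers are written in unary, and we may assume $N\ge2$. An \emph{accepting run} gives each counter $i$ values $x_i(0)\le\dots\le x_i(r-1)$ such that, for every $s$, check $s=(i,a,i',a')$ is \emph{passed}: we do not have both $x_i(s)=a$ and $x_{i'}(s)=a'$. Deciding whether an accepting run exists is XNLP-complete when parameterized by $k$~\cite{BGNS21}.

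We use one machine per counter. The machine processes a long sequence of jobs, and the value of its counter is the delay of this sequence. A delay can grow, but it cannot shrink without the loss of a job. For a check, we slowly shift two machines against each other until the two forbidden values call for the same job.

\begin{construction}\label{con:counter}
Create machines $1,\dots,k$ and let $P=2N$. There are $4Nr$ \emph{rounds}. Round $\rho=4Ns+h$ with $0\le h<4N$ belongs to check $s$. We call $\rho_s=4Ns+2N$ the \emph{test round} of check $s$.

Let check $s$ be $(i,a,i',a')$. If $i\ne i'$, set $q_i(s)=a'$ and $q_{i'}(s)=a$. All other values $q_\cdot(s)$ are $0$. The \emph{offset} of a machine $u$ in round $\rho=4Ns+h$ is
\[
o_u(\rho)=\rho P+2Ns+\max\bigl\{\min\{h,2q_u(s)\},\;h-2N\bigr\}.
\]
For every machine $u$, round $\rho$, and value $x\in\{0,\dots,N-1\}$, create a job $j(u,\rho,x)$ that is eligible only on $u$ and has the interval
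\[
\bigl(o_u(\rho)+2x,\;o_u(\rho)+2x+P\bigr].
\]
Then modify the test round of each check $s=(i,a,i',a')$.
\begin{itemize}
\item If $i\ne i'$, the jobs $j(i,\rho_s,a)$ and $j(i',\rho_s,a')$ both start at time $\rho_sP+2Ns+2a+2a'$. Merge them into a single job, which keeps both names and is eligible on $i$ and $i'$.
\item If $i=i'$ and $a=a'$, delete $j(i,\rho_s,a)$.
\item If $i=i'$ and $a\ne a'$, the check is always passed, and we change nothing.
\end{itemize}
All weights are one, and $W=4Nrk$.
\end{construction}

Both directions of the correctness proof use the following description of the conflicts.

\begin{observation}\label{obs:conflict}
Any two jobs $j(u,\rho,x)$ and $j(u,\rho,y)$ conflict. The job $j(u,\rho+1,y)$ starts later than $j(u,\rho,x)$, and these two conflict if and only if $y<x$.
\end{observation}

\begin{proof}
Within one round, the start times on machine $u$ differ by at most $2N-2<P$.

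The maximum in the definition of $o_u$ equals $0$ for $h=0$ and $2N-1$ for $h=4N-1$, and it grows by $0$ or $1$ when $h$ grows by one. Hence $o_u(\rho+1)-o_u(\rho)=P+\eta$ with $\eta\in\{0,1\}$, also when the two rounds belong to different checks. So $j(u,\rho+1,y)$ starts $P+\eta+2(y-x)>0$ time units after $j(u,\rho,x)$. This is at least $P$ exactly if $y\ge x$.
\end{proof}

\begin{lemma}\label{lem:c1}
If there is an accepting run, then the instance of Construction~\ref{con:counter} has a feasible schedule with $W$ jobs.
\end{lemma}

\begin{proof}
In every round $\rho$ of check $s$, assign $j(u,\rho,x_u(s))$ to machine $u$. Since all checks are passed, we never use a deleted job and never use a merged job twice. The values of each counter do not decrease, so by Observation~\ref{obs:conflict} each job on a machine ends no later than the next one starts. We schedule $k$ jobs in each of the $4Nr$ rounds.
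\end{proof}

\begin{lemma}\label{lem:c2}
If the instance of Construction~\ref{con:counter} has a feasible schedule with at least $W$ jobs, then there is an accepting run.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:conflict}, each machine processes at most one job per round. Hence each machine $u$ processes exactly one job $j(u,\rho,y_u(\rho))$ in every round $\rho$, and $y_u$ is non-decreasing. Set $x_u(s)=y_u(\rho_s)$. If some check were not passed, the schedule would contain a deleted job or assign a merged job to two machines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xnlp} and Corollary~\ref{cor:all}]
Construction~\ref{con:counter} has $m=k$ machines and at most $4N^2rk$ jobs. Every job has processing time $P$ and at most two eligible machines. All numbers are polynomially bounded and given by explicit formulas, so the instance can be written in logarithmic space. Lemmas~\ref{lem:c1} and~\ref{lem:c2} show that the reduction is correct. Lemma~\ref{lem:dummy} carries the hardness over to unrelated machines, and Observation~\ref{obs:upper} gives membership in XNLP.
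\end{proof}

\section{The Exponent of \UEM}\label{sec:exponent}

Construction~\ref{con:counter} spends about $N^2$ jobs to forbid one pair of values. To prove Theorem~\ref{thm:exponent}, we need almost every machine to store $b$ bits, and we need to read or change any of these bits with roughly $2^b$ jobs.

We reduce from an intermediate problem. A \emph{program} $\Pi$ has $v\ge1$ Boolean \emph{cells}, initially zero, and a sequence of instructions of two kinds. The instruction $\mathrm{guess}(z)$ writes an arbitrary value into cell $z$. The instruction $\mathrm{test}(C)$ requires the clause $C$ over the cells to be true at that moment. The program \emph{accepts} if the guesses can be made so that all tests succeed. Its size $|\Pi|$ is the total number of cells, instructions, and literals.

\begin{observation}\label{obs:program}
Given a CNF formula $\phi$ and a path decomposition of width $\pw$ of its primal graph, one can compute in polynomial time a program with $\pw+1$ cells that accepts if and only if $\phi$ is satisfiable.
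\end{observation}

\begin{proof}
Go through the bags in order. When a variable first appears, give it a cell that no other variable of the current bag uses, and guess that cell. The variables of a clause form a clique in the primal graph, so some bag contains all of them. Test the clause at such a bag, after the guesses. The bags containing a variable are consecutive, so all tests see the same value of it.
\end{proof}

We next rewrite a program as a sequence of binary choices, each of which adds constants to a few numbers.

\begin{construction}\label{con:registers}
Let $\Pi$ be a program with $v$ cells, and let $k,b\ge1$ be integers with $kb>v$. Add one more cell, the \emph{flag}, which is initially zero. A \emph{move} $\alpha\to\alpha'$ consists of two assignments to the same set of at most two cells. It is applicable if the cells agree with $\alpha$, and it overwrites them with $\alpha'$. The move on the empty set is called $\mathrm{skip}$. A \emph{step} is a pair of moves, numbered $0$ and $1$, one of which has to be applied. Translate $\Pi$ into steps as follows.
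\begin{itemize}
\item Replace $\mathrm{guess}(z)$ by the two steps $(\mathrm{skip},\,z{:}\,0\to1)$ and $(\mathrm{skip},\,z{:}\,1\to0)$.
\item Replace $\mathrm{test}(C)$ by one step for each literal of $C$ and one final step. The step for a literal offers $\mathrm{skip}$ and the move that requires the literal to be true and changes the flag from $0$ to $1$. In the final step, both moves change the flag from $1$ to $0$.
\item At the end, append the step $(\mathrm{skip},\,z{:}\,1\to0)$ for each of the $v$ cells $z$.
\end{itemize}
Number the steps $1,\dots,S$. We have $S=O(|\Pi|)$.

Give each of the $v+1$ cells its own bit position in one of the $b$-bit \emph{registers} $1,\dots,k$. Unused bits are zero. Let $K=k(2^b-1)$ and $V=\{0,\dots,K\}$. An additional register $0$ will hold $K$ minus the sum of the others.

Let $\alpha\to\alpha'$ be move $\beta\in\{0,1\}$ of step $s$. For $1\le i\le k$, let $D^\beta_{s,i}$ be the set of $b$-bit numbers that agree with $\alpha$ on the cells of register $i$. Let $\Delta^\beta_{s,i}$ be the amount by which the move changes register $i$; it is the same for all numbers in $D^\beta_{s,i}$. For register $0$, set
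\begin{equation}\label{eq:zero}
\Delta^\beta_{s,0}=-\sum_{i=1}^k\Delta^\beta_{s,i}
\end{equation}
and $D^\beta_{s,0}=\{a\in V: a+\Delta^\beta_{s,0}\in V\}$. Thus $a\in D^\beta_{s,i}$ always implies $a+\Delta^\beta_{s,i}\in V$.

A \emph{computation} is a sequence $x^0,\dots,x^S\in V^{\{0,\dots,k\}}$ with $x^0=x^S=x^*:=(K,0,\dots,0)$ such that for every step $s$ there is a $\beta\in\{0,1\}$ with
\[
x^{s-1}_i\in D^\beta_{s,i}\quad\text{and}\quad x^s_i=x^{s-1}_i+\Delta^\beta_{s,i}\qquad\text{for all }i\in\{0,\dots,k\}.
\]
\end{construction}

\begin{observation}\label{obs:computation}
The program $\Pi$ accepts if and only if a computation exists.
\end{observation}

\begin{proof}
The two steps of a guess can leave either value in the cell. The flag is zero between instructions. The steps of a test can therefore be completed exactly if some literal is true, and they change no other cell. The appended steps can clear all cells. So $\Pi$ accepts if and only if some choice of applicable moves leads from the all-zero memory back to it. Registers $1,\dots,k$ of a computation describe such a choice. Conversely, such a choice yields a computation with $x^s_0=K-\sum_{i\ge1}x^s_i\in V$.
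\end{proof}

In the scheduling instance, each register has its own machine, which stores a value in the position of a long job. To update the value, the machine hands it to one of two helper machines and then takes it back. The choice of the helper selects the move. A handover can increase the value but never decrease it, and register $0$ exposes every such increase.

\begin{construction}\label{con:main}
Start from Construction~\ref{con:registers}. Create \emph{register machines} $R_0,\dots,R_k$ and \emph{helper machines} $A_0,A_1$. Let $Q=K+1$ and $L=2Q+1$.

Each pair $(s,i)$ of a step and a register is an \emph{operation}. It owns the time interval $(\tau,\tau+L]$, where $\tau=\tau_{s,i}=((s-1)(k+1)+i)L$. We split this interval into the \emph{entry window} $(\tau,\tau+Q]$, the \emph{middle slot} $(\tau+Q,\tau+Q+1]$, and the \emph{exit window} $(\tau+Q+1,\tau+L]$. For $a\in V$ define
\[
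\tin_{s,i}(a)=\tau+1+a\qquad\text{and}\qquad\tout_{s,i}(a)=\tau+Q+2+a.
\]
These are the right endpoints of the unit slots of the entry and the exit window, respectively. All jobs have weight one, and they are partitioned into \emph{groups}.
\begin{itemize}
\item For each register $i$ and each $s\in\{0,\dots,S\}$ there is a \emph{storage group} $(s,i)$, whose jobs are eligible only on $R_i$. For $0<s<S$ it contains, for each $a\in V$, a job of \emph{value} $a$ with interval
\[
\bigl(\tout_{s,i}(a),\,\tin_{s+1,i}(a)\bigr].
\]
For $s=0$ it contains only the job $(0,\tin_{1,i}(x^*_i)]$, and for $s=S$ only the job $(\tout_{S,i}(x^*_i),\,S(k+1)L+1]$. These two jobs have value $x^*_i$.

\item For each operation $(s,i)$ and each $\beta\in\{0,1\}$ there is a \emph{transport group}, whose jobs are eligible only on $A_\beta$. For each $a\in D^\beta_{s,i}$ it contains a \emph{carry job} with interval
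\[
\bigl(\tin_{s,i}(a),\,\tout_{s,i}(a+\Delta^\beta_{s,i})\bigr].
\]
It also contains one \emph{waiting job}. This job covers exactly the entry window and the middle slot of $(s,i)$ and, if $i\ge1$, the exit window of $(s,i-1)$.

\item For each step $s$ there is a \emph{closing job}. Its interval is the exit window of $(s,k)$, and it is eligible on $A_0$ and $A_1$. It forms a group by itself.

\item For each unit slot of the entry and the exit window of an operation $(s,i)$ there is a \emph{unit job} with that interval, eligible on $R_i$, $A_0$, and $A_1$. It forms a group by itself.
\end{itemize}
The target $W$ is the number of groups. The instance has $k+3$ machines and $O(kSQ)=O(k^22^b|\Pi|)$ jobs.
\end{construction}

We first turn a computation into a schedule.

\begin{lemma}\label{lem:m1}
If a computation exists, then the instance of Construction~\ref{con:main} has a feasible schedule with $W$ jobs.
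\end{lemma}

\begin{proof}
From each storage group $(s,i)$, assign the job of value $x^s_i$ to $R_i$. Consider a step $s$ in which the computation uses move $\beta$. Machine $A_{1-\beta}$ gets its $k+1$ waiting jobs of this step and the closing job. These jobs partition the time interval of the step.

In operation $(s,i)$, machine $A_\beta$ gets the carry job for $a=x^{s-1}_i$. Its interval $(\tin_{s,i}(x^{s-1}_i),\tout_{s,i}(x^s_i)]$ is exactly the gap between two consecutive storage jobs on $R_i$. The unit jobs of the operation that lie in this interval go to $R_i$, and the others go to $A_\beta$. No conflicts arise, and one job of every group is scheduled.
\end{proof}

For the converse, we show that in every step one helper is unavailable.

\begin{observation}\label{obs:blocked}
A feasible schedule with at least $W$ jobs contains exactly one job of every group. For every step $s$ there is a $\beta\in\{0,1\}$ such that $A_{1-\beta}$ processes no unit job of an operation of step $s$.
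\end{observation}

\begin{proof}
The jobs of a transport group all contain the middle slot of their operation. The jobs of a storage group $(s,i)$ with $0<s<S$ all contain $(\tau_{s,i}+L,\tau_{s+1,i}+1]$. Each of these groups is confined to one machine, and all other groups are singletons. So every group contributes at most one job, and hence exactly one.

Let $A_{1-\beta}$ be the machine that processes the closing job of step $s$. Every carry job intersects the exit window of its operation. The closing job covers the exit window of $(s,k)$, so $A_{1-\beta}$ processes the waiting job of $(s,k)$. This job covers the exit window of $(s,k-1)$, so $A_{1-\beta}$ also processes the waiting job of $(s,k-1)$, and so on down to $(s,0)$. Together these jobs cover the whole step.
\end{proof}

\begin{lemma}\label{lem:m2}
If the instance of Construction~\ref{con:main} has a feasible schedule with at least $W$ jobs, then a computation exists.
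\end{lemma}

\begin{proof}
Let $x^s_i$ be the value of the scheduled job of storage group $(s,i)$. Then $x^0=x^S=x^*$. Fix a step $s$ and take $\beta$ from Observation~\ref{obs:blocked}. Fix a register $i$, and drop the indices $s,i$ from $\tau$, $\tin$, and $\tout$. Every unit job of operation $(s,i)$ is processed by $R_i$ or by $A_\beta$.

The scheduled job of storage group $(s-1,i)$ covers $(\tau,\tin(x^{s-1}_i)]$ on $R_i$. Hence the unit job ending at $\tin(x^{s-1}_i)$ is on $A_\beta$. It conflicts with the waiting job, so $A_\beta$ processes a carry job of this operation, say the one for $y_i\in D^\beta_{s,i}$. This carry job extends beyond the entry window and avoids that unit job. It therefore starts no earlier than $\tin(x^{s-1}_i)$, which means $y_i\ge x^{s-1}_i$.

The unit job ending at $\tout(y_i+\Delta^\beta_{s,i})$ lies inside the carry job, so it is on $R_i$. The scheduled job of storage group $(s,i)$ starts at $\tout(x^s_i)$, extends beyond the exit window, and avoids this unit job. Thus $x^s_i\ge y_i+\Delta^\beta_{s,i}$. Altogether,
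\begin{equation}\label{eq:lossy}
x^s_i\;\ge\;y_i+\Delta^\beta_{s,i}\;\ge\;x^{s-1}_i+\Delta^\beta_{s,i}\qquad\text{for all }i\in\{0,\dots,k\}.
\end{equation}
Summing over $i$ and using~\eqref{eq:zero} gives $\sum_ix^s_i\ge\sum_ix^{s-1}_i$. This holds for every step, and $x^0=x^S$. So all inequalities in~\eqref{eq:lossy} are equalities, in every step. Hence $x^{s-1}_i=y_i\in D^\beta_{s,i}$ and $x^s_i=x^{s-1}_i+\Delta^\beta_{s,i}$, as required.
\end{proof}

To determine the limit of $\lambda(m)/m$, we also need a reduction back to satisfiability.

\begin{lemma}\label{lem:tosat}
Consider an instance of the general problem with unit weights and $m\le n$, and let $B=\lceil\log_2(n+1)\rceil$. In $O(n^6)$ time one can compute an equivalent CNF formula of size $O(n^6)$ and a path decomposition of its primal graph of width less than $(m+4)B$.
\end{lemma}

\begin{proof}
We use blocks of $B$ variables, read as numbers. After jobs $1,\dots,j$ have been considered, block $X_{j,i}$ holds the last job on machine $i$, and block $Y_j$ holds the number of accepted jobs. Block $Z_j$ holds the machine of job $j$, or $0$ if $j$ is rejected. We require $X_{0,i}=0$ for all $i$, $Y_0=0$, and $Y_n\ge W$. For all $j\ge1$ and all machines $i$ we further require the following.
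\begin{itemize}
\item $Z_j\in M_j\cup\{0\}$. If $Z_j=0$, then $Y_j=Y_{j-1}$, and otherwise $Y_j=Y_{j-1}+1$.
\item If $Z_j=i$, then $X_{j-1,i}\le\prev_i(j)$ and $X_{j,i}=j$. Otherwise $X_{j,i}=X_{j-1,i}$.
\end{itemize}
These constraints are satisfiable exactly if a feasible schedule with at least $W$ jobs exists. There are $O(mn)$ of them. Each involves at most three blocks and is expressed by $O(n^3)$ clauses, one per violating assignment.

For the pairs $(j,i)$ with $j\ge1$, in lexicographic order, form the bag consisting of the $m+4$ blocks
\[
X_{j,1},\dots,X_{j,i},\quad X_{j-1,i},\dots,X_{j-1,m},\quad Y_{j-1},\,Y_j,\,Z_j .
\]
Every constraint lies in a bag, and the bags containing any given block are consecutive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Observation~\ref{obs:upper} gives $\lambda(m)\le m$. Fix $m\ge4$, let $k=m-3$, and suppose that instances with $m$ machines can be solved in $O(n^c)$ time. Then $c\ge1$, since the input must be read. Given $\phi$ and a path decomposition of width $\pw$, apply Observation~\ref{obs:program} and then Constructions~\ref{con:registers} and~\ref{con:main} with $b=\lceil(\pw+2)/k\rceil$. The resulting instance has $m$ machines. Its size and the time to construct it are at most $2^{\pw/k}|\phi|^{O(1)}$. By Observation~\ref{obs:computation} and Lemmas~\ref{lem:m1} and~\ref{lem:m2}, it is a yes-instance if and only if $\phi$ is satisfiable. We can thus decide $\phi$ in $2^{c\cdot\pw/k}|\phi|^{O(1)}$ time, so $\gamma\le c/k$. This proves $\lambda(m)\ge\gamma\cdot(m-3)$.

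Now let $c>\gamma$. For some constant $e\ge1$, satisfiability can be decided in $O(2^{c\cdot\pw}|\phi|^e)$ time. Lemma~\ref{lem:tosat} gives $\lambda(m)\le c(m+4)+6e$ for all $m$. Hence $\limsup\lambda(m)/m\le\gamma$, and the lower bound shows that the limit equals $\gamma$.

Both upper bounds also cover unrelated machines, and Lemma~\ref{lem:dummy} transfers the lower bound.
\end{proof}

The reduction also works when $m$ is not fixed. With a single bag, $b=1$, and $k=v+1$, it runs in polynomial time and uses $O(|\phi|)$ machines. An algorithm running in $(n+m)^{O(m^{1-\varepsilon})}$ time would therefore decide CNF satisfiability in $2^{O(|\phi|^{1-\varepsilon}\log|\phi|)}$ time. So the exponent $\sqrt m$ is also out of reach under the assumption that satisfiability has no $2^{O(|\phi|^{1-\delta})}$-time algorithm for any $\delta>0$. See~\cite{SH26} for a discussion of such assumptions.

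\section{XNLP-Hardness of Scheduling All Jobs on Unrelated Machines}\label{sec:alljobs}

An optimal schedule for Construction~\ref{con:main} rejects all but one job of each group. To prove Theorem~\ref{thm:alljobs}, we add four machines that can absorb these jobs but cannot absorb an entire group. The gadget is the familiar one from list coloring: a path whose prescribed end colors have the wrong parity.

\begin{construction}\label{con:alljobs}
Take the instance of Construction~\ref{con:main} and add two pairs of \emph{disposal machines}. The first pair serves the storage groups and the transport groups of $A_0$. The second pair serves the transport groups of $A_1$. Groups with a single job are not served.

Consider a served group. Its jobs $j_1,\dots,j_q$ have distinct deadlines $t_1<\dots<t_q$. On the two machines $G,G'$ that serve it, give $j_1$ the interval $(t_1-1,t_1]$, and give $j_h$ the interval $(t_{h-1}-1,t_h]$ for $h\ge2$. In addition to the original machine of the group, the following machines are eligible.
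\begin{itemize}
\item For $j_1$, machine $G$.
\item For $j_h$ with $1<h<q$, both $G$ and $G'$.
\item For $j_q$, machine $G$ if $q$ is even and machine $G'$ if $q$ is odd.
\end{itemize}
Finally, remove the eligibility constraints by Lemma~\ref{lem:dummy}. The result has $k+7$ machines.
\end{construction}

\begin{lemma}\label{lem:alljobs}
All jobs of the instance of Construction~\ref{con:alljobs} can be scheduled if and only if the instance of Construction~\ref{con:main} has a feasible schedule with $W$ jobs.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dummy}, it suffices to consider the instance before the last modification. On the disposal machines, the jobs of a storage group $(s,i)$ lie in the entry window of $(s+1,i)$. The jobs of a transport group lie in the middle slot and the exit window of its operation. So different groups served by the same pair do not conflict there.

Within a group, $j_h$ conflicts on $G$ and $G'$ exactly with $j_{h-1}$ and $j_{h+1}$. If the whole group were placed on $G$ and $G'$, the jobs would alternate between them, starting with $j_1$ on $G$. This would put $j_q$ on a machine that is not eligible. If any one job is left out, the rest can be placed: alternate from $j_1$ up to the missing job, and from $j_q$ down to it.

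Thus all jobs can be scheduled if and only if the original machines can process at least one job of every group. By Observation~\ref{obs:blocked}, this is the same as having a feasible schedule with $W$ jobs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alljobs}]
The bound $c\ge\gamma\cdot(m-7)$ follows as in the proof of Theorem~\ref{thm:exponent}, now with $k=m-7$ and Lemma~\ref{lem:alljobs}. Membership in XNLP follows from Observation~\ref{obs:upper}.

For XNLP-hardness, take an instance of \NNCCM\ with $\kappa$ counters and values below $N$, and let $b=\lceil\log_2N\rceil$. We write a program whose $2\kappa b$ cells form two banks, each consisting of $\kappa$ numbers with $b$ bits. For each check $s$ in turn, the program guesses all cells of bank $s\bmod2$. It then tests that each number in this bank is less than $N$, that it is at least its counterpart in the other bank, and that the bank passes check $s$. Each condition involves at most two numbers and is expressed by at most $4^b\le4N^2$ clauses. The program accepts if and only if there is an accepting run.

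Apply Constructions~\ref{con:registers}, \ref{con:main}, and~\ref{con:alljobs} with this $b$ and $k=2\kappa+1$. The result has $2\kappa+8$ machines and polynomial size. Each transformation needs only a constant number of indices and arithmetic on polynomially bounded integers, so their composition runs in logarithmic space. Correctness follows from Observation~\ref{obs:computation} and Lemmas~\ref{lem:m1}, \ref{lem:m2}, and~\ref{lem:alljobs}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Weights are not what makes interval scheduling on few machines hard. With unit weights, the problems on eligible and on unrelated machines are already XNLP-complete. Their exponent per machine tends to the exponent of satisfiability on path decompositions, and under pw-SETH dynamic programming is optimal up to an additive three in the exponent.

Our reduction spends these three machines on the checksum register and the two helpers. We do not know whether all of them are needed.

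\begin{openquestion}
Assuming pw-SETH, what is the exact value of $\lambda(m)$ between $m-3$ and $m$? Do weights change it?
\end{openquestion}

Construction~\ref{con:main} mixes unit jobs with long jobs and uses up to three eligible machines per job. Theorem~\ref{thm:xnlp} needs neither.

\begin{openquestion}
Does a lower bound of $n^{m-O(1)}$ also hold if all processing times are equal, or if every job has at most two eligible machines?
\end{openquestion}

\begin{thebibliography}{99}

\bibitem{AS87}
E.~M. Arkin and E.~B. Silverberg.
Scheduling jobs with fixed start and end times.
\emph{Discrete Applied Mathematics}, 18(1):1--8, 1987.

\bibitem{BHT92}
M.~Bir\'o, M.~Hujter, and Zs.~Tuza.
Precoloring extension. I. Interval graphs.
\emph{Discrete Mathematics}, 100:267--279, 1992.

\bibitem{BGNS21}
H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~M.~F. Swennenhuis.
Parameterized problems complete for nondeterministic FPT time and logarithmic space.
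In \emph{FOCS 2021}. Full version: arXiv:2105.14882.

\bibitem{BM26}
H.~L. Bodlaender and M.~Mallem.
The parameterized complexity of scheduling with precedence delays: Shuffle product and directed bandwidth.
arXiv:2605.03727, 2026.

\bibitem{EST15}
M.~Elberfeld, C.~Stockhusen, and T.~Tantau.
On the space and circuit complexity of parameterized problems: Classes and completeness.
\emph{Algorithmica}, 71(3):661--701, 2015.

\bibitem{HIMS22}
D.~Hermelin, Y.~Itzhaki, H.~Molter, and D.~Shabtay.
Hardness of interval scheduling on unrelated machines.
In \emph{IPEC 2022}, LIPIcs 249, 18:1--18:16. arXiv:2206.12825.

\bibitem{HIMS24}
D.~Hermelin, Y.~Itzhaki, H.~Molter, and D.~Shabtay.
On the parameterized complexity of interval scheduling with eligible machine sets.
\emph{Journal of Computer and System Sciences}, article 103533, 2024.

\bibitem{AfterETH}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
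After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\bibitem{Lam25}
M.~Lampis.
The Primal Pathwidth SETH.
In \emph{SODA 2025}. arXiv:2403.07239.

\bibitem{SH26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{MvB18}
M.~Mnich and R.~van Bevern.
Parameterized complexity of machine scheduling: 15 open problems.
\emph{Computers \& Operations Research}, 100:254--261, 2018.

\bibitem{Sch10}
Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In \emph{MFCS 2010}.

\bibitem{SV05}
S.~C. Sung and M.~Vlach.
Maximizing weighted number of just-in-time jobs on unrelated parallel machines.
\emph{Journal of Scheduling}, 8(5):453--460, 2005.

\end{thebibliography}

\end{document}
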